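\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf 1_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Uniform resolvent estimates for many-body operators]{Uniform resolvent estimates for many-body electromagnetic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

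\begin{document}

\begin{abstract}
We prove Kenig--Ruiz--Sogge type resolvent estimates for $N$-body Schr\"odinger operators with Coulomb type interactions and short range magnetic potentials, in particular for atoms and molecules. The number of particles and the size of the potentials are arbitrary, and nothing is assumed about bound states or resonances of the subsystems. The estimates hold at all energies outside the closed countable set of thresholds and eigenvalues. At the same energies we prove a Tomas--Stein estimate for the spectral measure and global in time Strichartz estimates. The exponents are those of the free Laplacian in the dimension of a single particle, endpoints included. Thus for particles in $\R^3$ the density of the spectral measure maps $L^{4/3}(\R^{3N})$ to $L^4(\R^{3N})$, and the flow belongs to $L^2_tL^6_x$. Both results are sharp for neutral atoms. For purely Coulomb systems the resolvent estimate holds up to infinite frequency, with the same power of the frequency as in the free case.
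\end{abstract}

\maketitle

\section{Introduction}

The limiting absorption principle bounds the resolvent of a Schr\"odinger operator near the continuous spectrum, as a map between weighted $L^2$ spaces. The weights single out an origin, and say little about a wave which concentrates far from it. Uniform resolvent estimates replace the weights by translation invariant norms, as is required in restriction theory, in dispersive equations and in eigenvalue bounds. For $R_0(z)=(-\Delta-z)^{-1}$ on $\R^n$, $n\ge2$, they read
\begin{equation}\label{eq:KRS}
\|R_0(z)\phi\|_{L^q}\lesssim|z|^{\theta(p,q)}\|\phi\|_{L^p},\qquad
\theta(p,q)=\tfrac n2\big(\tfrac1p-\tfrac1q\big)-1,
\end{equation}
see \cite{KRS,Gu,Fr}. The admissible range contains all $1<p,q<\infty$ with
\begin{equation}\label{eq:tri}
\tfrac1p\ge\tfrac12+\tfrac1{n+1},\qquad \tfrac1q\le\tfrac12-\tfrac1{n+1},\qquad \tfrac1p-\tfrac1q\le\tfrac2n.
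\end{equation}
The first two conditions come from the Tomas--Stein theorem, and the third from local regularity.

For a single particle, perturbations of \eqref{eq:KRS} have been studied extensively. Electric potentials in Lebesgue and Lorentz spaces are treated in \cite{GS,IS,Mi1}, and long range potentials are allowed in the Carleman estimates of \cite{KoT}. For $(i\partial+A)^2+V$, Garcia \cite{Ga} obtained the range \eqref{eq:tri} at fixed frequency. D'Ancona and Yin \cite{DY} reached the whole free range at all frequencies, with an extra power of $|z|$, for potentials decaying faster than $|x|^{-1}$ in the case of $A$ and $|x|^{-2}$ in the case of $V$. They ask how much decay is really needed. For Strichartz estimates we refer to \cite{RS,MMT,Mi2}, and for recent results on magnetic dispersion and wave operators to \cite{BK,DGZ}.

The Hamiltonians of atomic physics lie outside this theory. The potential of a system of particles does not tend to zero along the collision subspaces, and away from them it decays only like $|x|^{-1}$. The weighted $L^2$ theory of such operators is highly developed: it includes the limiting absorption principle \cite{Mo,PSS,JP,ABG} and asymptotic completeness \cite{SS,Gr,Ya,De}. In contrast, we know of no analogue of \eqref{eq:KRS} for them. The closest result known to us is that of Hong \cite{Ho}, who proved global Strichartz estimates for small short range interactions, a regime in which there are no bound clusters. In this paper we treat large Coulomb type interactions with any configuration of bound clusters.

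We use the standard geometric setting. Let $\{X_a\}$ be a finite family of subspaces of $X=\R^n$ which is closed under intersection and contains $X$ and $\{0\}$. Put $X^a=X_a^\perp$ and write $x=x_a+x^a$ accordingly. We consider
\begin{equation}\label{eq:H}
H=-\Delta+\sum_aW_a,\qquad W_a=2iA_a\cdot\partial+i(\partial\cdot A_a)+|A_a|^2+V_a,
\end{equation}
where $A_a:X^a\to X^a$ and $V_a:X^a\to\R$ are functions of $x^a$, and $W_a=0$ if $X^a=\{0\}$. Note that $-\Delta+W_a=(i\partial+A_a)^2+V_a$. The exponents in our estimates are determined by the number
\[
d=\min\{\dim X_a-\dim X_c:\ X_c\subsetneq X_a\}.
\]
For particles moving in $\R^\nu$ we have $d=\nu$.

\bigskip\noindent
\textbf{Assumption (H)}. We have $d\ge2$. Each $V_a$ belongs to the Kato class of $X^a$ and is relatively compact with respect to the Laplacian on $X^a$. There are $\mu>0$ and smooth real functions $V_a^L$ on $X^a$ such that, for all $\alpha$,
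\[
|\partial^\alpha V_a^L|\lesssim\bra{x^a}^{-1-|\alpha|},\qquad
|A_a|+|\partial\cdot A_a|\lesssim\bra{x^a}^{-1-\mu},
\]
and $|V_a-V_a^L|\lesssim|x^a|^{-1-\mu}$ for large $|x^a|$.
\bigskip

Then $H$ is selfadjoint on $H^2(X)$ and bounded below. We write $R(z)=(H-z)^{-1}$ and denote the spectral measure by $E_H$.

\begin{definition}[Exceptional energies]
The \emph{subsystems} of $H$ are the operators $H^a=-\Delta_{x^a}+\sum_{X^c\subset X^a}W_c$ on $L^2(X^a)$. They include $H$ itself and the zero operator on $\mathbb C$. We denote by $\cT$ the set of all eigenvalues of all subsystems.
\end{definition}

The set $\cT$ is closed and countable, see Lemma \ref{lem:LAP}. To separate decay from local regularity we use the norms
\[
\|\phi\|_{\cL^p}=\Big(\sum_Q\|\phi\|_{L^2(Q)}^p\Big)^{1/p},
\]
where $Q$ runs over a grid of unit cubes in $X$. The spaces $\cL^p$ increase with $p$, and different grids give equivalent norms. We can now state the resolvent estimate.

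\begin{theorem}\label{th:1}
Assume \textbf{(H)}, let $K\subset\R\setminus\cT$ be compact, and let $1\le p,q\le\infty$ satisfy
\begin{equation}\label{eq:pq}
\tfrac1p\ge\tfrac12+\tfrac1{d+1},\qquad \tfrac1q\le\tfrac12-\tfrac1{d+1}.
\end{equation}
Then, uniformly for $\Re z\in K$ and $\Im z\ne0$,
\begin{equation}\label{eq:main}
\|R(z)\phi\|_{\cL^q}\lesssim\|\phi\|_{\cL^p},\qquad
\|e^{-H}R(z)\phi\|_{L^q}\lesssim\|\phi\|_{L^p}.
\end{equation}
\end{theorem}

The corresponding Tomas--Stein estimate is Theorem \ref{th:restr}. The same method gives global Strichartz estimates, including the endpoint.

\begin{theorem}\label{th:2}
Assume \textbf{(H)} with $d\ge3$, and let $K\subset\R\setminus\cT$ be compact. If $2\le p,q\le\infty$ and $\frac2p+\frac dq\le\frac d2$, then
\begin{equation}\label{eq:str}
\|e^{-itH}E_H(K)\phi\|_{L^p(\R;L^q(X))}\lesssim\|\phi\|_{L^2}.
\end{equation}
\end{theorem}

For purely Coulomb interactions we obtain all large frequencies, with the power of $|z|$ in \eqref{eq:KRS}.

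\begin{theorem}\label{th:3}
Let $d\ge3$ and $H=-\Delta+\sum_{X^a\ne\{0\}}\kappa_a|x^a|^{-1}$ with $\kappa_a\in\R$. Let $p,q$ satisfy \eqref{eq:pq} and let $\delta>0$. Then
\begin{equation}\label{eq:coul}
\|e^{-H/|z|}R(z)\phi\|_{L^q}\lesssim|z|^{\theta(p,q)}\|\phi\|_{L^p}
\qquad\text{for all } z\notin\R \text{ with } \dist(z,\cT)\ge\delta.
\end{equation}
\end{theorem}

\begin{example}
Consider $N$ electrons in the field of fixed nuclei and of a magnetic potential,
\[
H=\sum_{j=1}^N\Big((i\partial_{x_j}+A(x_j))^2-\sum_l\frac{Z_l}{|x_j-P_l|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad x_j\in\R^3,
\]
with $|A|+|\partial\cdot A|\lesssim\bra x^{-1-\mu}$. Then \textbf{(H)} holds with $d=3$. Theorem \ref{th:1} applies with $p=4/3$, $q=4$, and Theorem \ref{th:2} gives an $L^2_tL^6_x$ bound. For an atom without magnetic field Theorem \ref{th:3} applies as well, and $\cT\subset(-\infty,0]$ by the virial theorem.
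\end{example}

\begin{remark}[Sharpness]
Suppose that the system can break into two bound clusters at an energy below an interval contained in $K$. Then \eqref{eq:pq} is necessary on the line $q=p'$, and so is the condition $\frac2p+\frac dq\le\frac d2$ in Theorem \ref{th:2}; see Proposition \ref{pr:sharp}. On the other hand an $L^p\to L^{p'}$ bound for $R(z)$ requires $\frac1p-\frac1{p'}\le\frac2n$, which is incompatible with \eqref{eq:pq} when $n>d+1$. So the norms $\cL^p$, or a smoothing factor such as $e^{-H}$, cannot be avoided.
\end{remark}

\begin{remark}
Our results do not contain the one-body theorem of \cite{DY}. We do not treat exponents outside \eqref{eq:pq} or energies in $\cT$, and we prove uniformity as $|z|\to\infty$ only in the setting of Theorem \ref{th:3}.
\end{remark}

As in the one-body case \cite{Fr,DY}, the resolvent estimate restricts the eigenvalues created by a complex perturbation.

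\begin{corollary}[Spectral enclosure]
Let $H$ and $K$ be as in Theorem \ref{th:1}, and let $U$ be a bounded complex function on $X$. If $H+U$ has an eigenvalue $z\notin\R$ with $\Re z\in K$, then $\sum_Q\|U\|_{L^\infty(Q)}^{(d+1)/2}\ge c(H,K)>0$.
\end{corollary}

\begin{proof}
An eigenfunction satisfies $u=-R(z)Uu$. Apply \eqref{eq:main} with $q=p'=\frac{2(d+1)}{d-1}$ and H\"older's inequality, and divide by $\|u\|_{\cL^q}$.
\end{proof}

We close with an outline of the proof. In a narrow cone around a given direction the particles split into clusters, and $H$ is close to
\[
H_a=-\Delta_y+H^a,\qquad y=x_a.
\]
We use dispersion in $y$ only, so that the internal dynamics of the clusters need not be understood. There are three difficulties.

First, a cutoff to the cone produces an error of size $|x|^{-1}|\partial u|$, which is not summable over dyadic shells. Here we use the convex functions and the radiation estimate of Yafaev \cite{Ya}, which go back to ideas of Graf \cite{Gr}. We also use Yafaev's device of localizing with a first order operator, so that the error is quadratic in the tangential derivatives.

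Second, the interaction between the clusters is of size $|x|^{-1}$, and it does not commute with $H^a$. We construct an outgoing parametrix in which this interaction costs a power of the logarithm of the ratio between the distances of the target and of the source from the origin. Free dispersion gains a small power of the same ratio, and this preserves the endpoint. The idea of pairing an outgoing parametrix with local energy bounds is due to Tataru \cite{Ta}.

Third, the free resolvent estimate degenerates when the momentum dual to $y$ is small. In that case the internal energy is not exceptional for $H^a$, and we argue by induction over the subsystems.

\section{Estimates for the decoupled resolvent}

We write $D=-i\partial$, and scalar products are linear in the first entry. We may assume $\mu\le\frac12$, and we set
\[
s=\tfrac{1+\mu}2\in\big(\tfrac12,\tfrac34\big],\qquad \|u\|_\pm=\|\bra x^{\pm s}u\|_{L^2}.
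\]
The corresponding spaces are $L^2_\pm$. In this section we fix $a$ with $X_a\ne\{0\}$ and put
\[
y=x_a,\qquad k=\dim X_a\ge d,\qquad r=\tfrac{2(k+1)}{k-1}.
\]
The variable dual to $y$ is $\eta$, and a function $F(\eta)$ is identified with the multiplier $F(D_y)$. We use the norms
\[
\|u\|_{Z^p}=\Big(\sum_Q\|u\|_{L^2(Q\times X^a)}^p\Big)^{1/p},
\]
where now $Q$ runs over unit cubes of $X_a$. For $q\ge r$ we have
\begin{equation}\label{eq:emb}
\cL^{q'}\subset Z^{r'}\subset L^2\subset Z^r\subset\cL^q.
\end{equation}

\subsection{The truncated resolvent}
Fix $\widetilde F\in C_c^\infty(X_a\setminus\{0\})$. For $\Im\zeta>0$ and a bounded interval $\Lambda\subset[0,\infty)$ let
\[
\Phi_\Lambda=i\int_\Lambda e^{it(\zeta-H_a)}\widetilde F\,dt.
\]

\begin{lemma}\label{lem:free}
Uniformly in $\zeta$ and $\Lambda$,
\begin{equation}\label{eq:free1}
\|\Phi_\Lambda h\|_{Z^r}+|\Lambda|^{-1/2}\|\Phi_\Lambda h\|_{L^2}\lesssim\|h\|_{Z^{r'}}.
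\end{equation}
If $\Lambda\subset[T,2T]$ and $1\le\rho\le T$, then
\begin{equation}\label{eq:free2}
\|\Phi_\Lambda h\|_{Z^r}\lesssim(\rho/T)^{1/r}\|\bra{y/\rho}h\|_{Z^{r'}}.
\end{equation}
\end{lemma}

\begin{proof}
In a spectral representation of $H^a$, this operator only shifts $\Re\zeta$ in each fiber. Since $r'\le2\le r$, the inequalities of Minkowski and H\"older reduce the lemma to the case $H_a=-\Delta$ on $\R^k$, with $L^p$ in place of $Z^p$. By \eqref{eq:KRS} and the Agmon--H\"ormander estimate \cite{AH},
\begin{equation}\label{eq:free3}
\|\widetilde FR_0(\zeta)h\|_{L^r}\lesssim\|h\|_{L^{r'}},\qquad
|\bra{R_0(\zeta)\widetilde Fh,\widetilde Fh}|\lesssim\rho\|\bra{y/\rho}h\|_{L^2}^2.
\end{equation}
These bounds are uniform also for small $\zeta$, because $\widetilde F$ vanishes near $0$.

The symbol of $\Phi_\Lambda$ is bounded by $|\widetilde F|\min\{|\Lambda|,2||\eta|^2-\Re\zeta|^{-1}\}$. Hence, with $\zeta'=\Re\zeta+i/|\Lambda|$,
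\[
\|\Phi_\Lambda h\|_{L^2}^2\lesssim\|R_0(\zeta')\widetilde Fh\|_{L^2}^2=|\Lambda|\,\Im\bra{R_0(\zeta')\widetilde Fh,\widetilde Fh}.
\]
This proves the $L^2$ bound in \eqref{eq:free1}, and also
\begin{equation}\label{eq:free4}
\|\Phi_\Lambda\bra{y/\rho}^{-1}\|_{L^2\to L^2}\lesssim(\rho|\Lambda|)^{1/2}.
\end{equation}

For $\Lambda\subset[T,2T]$ we claim that
\begin{equation}\label{eq:free5}
\|\Phi_\Lambda\|_{L^1\to L^\infty}\lesssim T^{-(k-1)/2}.
\end{equation}
We may assume $T\ge1$. For $|y|\le cT$ with $c$ small, the convolution kernel is $O(T^{-\infty})$ by nonstationary phase in $\eta$. For $|y|\ge cT$ we write the kernel as the integral of
\[
\int_\Lambda t^{-k/2}e^{it\zeta+i|y-y'|^2/4t}\,dt
\]
against a Schwartz function of $y'$. The region $|y'|\ge cT/2$ is negligible. In the remaining region the second derivative of the phase is $\gtrsim T^{-1}$ and the amplitude $t^{-k/2}e^{-t\Im\zeta}$ is monotone. Van der Corput's lemma gives \eqref{eq:free5}.

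Since $\frac{k-1}2(1-\frac2r)=\frac2r$, interpolation between \eqref{eq:free4} and \eqref{eq:free5} gives \eqref{eq:free2}. Using $\|\Phi_\Lambda\|_{L^2\to L^2}\lesssim T$ instead of \eqref{eq:free4}, we get the $L^r$ bound in \eqref{eq:free1} whenever $\Lambda\subset[T,2T]$.

It remains to prove this bound for $\Lambda=[0,T]$. Take $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$. By Fourier inversion, $i\int_0^\infty\beta(t/T)e^{it(\zeta+\Delta)}\widetilde F\,dt$ is an average of the operators $\widetilde FR_0(\zeta+\lambda)$, $\lambda\in\R$, so \eqref{eq:free3} applies to it. It differs from $\Phi_{[0,T]}$ by an average of the operators $\Phi_{[T,T']}$ with $T'\le2T$.
\end{proof}

\subsection{An outgoing parametrix}
We now add a real potential $I$ on $X$ such that
\begin{equation}\label{eq:I}
|\partial^\alpha I(x)|\lesssim\bra x^{-1-|\alpha|}\qquad\text{for all }\alpha.
\end{equation}

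\begin{proposition}\label{pr:par}
Let $e\in X_a$ be a unit vector, let $F\in C_c^\infty(X_a)$ be supported in $\{\pm e\cdot\eta>0\}$, and let $\pm\Im\zeta>0$. Suppose that $h\in L^2$ has bounded support contained in $\{|y|\ge1,\ e\cdot y\ge|y|/2\}$. Then there is $w\in H^2$ such that
\[
(H_a+I-\zeta)w=Fh+g,\qquad \|w\|_{Z^r}+\|w\|_-+\|g\|_+\lesssim\|h\|_{Z^{r'}},
\]
with a constant independent of $\zeta$ and $h$.
\end{proposition}

\begin{proof}
Complex conjugation exchanges the two signs and preserves \textbf{(H)}, so we take the upper sign. Choose $0<c\le\frac14$ and $\widetilde F\in C_c^\infty(\{e\cdot\eta>c\})$ with $\widetilde FF=F$. For $\rho=1,2,4,\dots$ let $h_\rho=\one{\rho\le|y|<2\rho}h$. Since $r'\le2$,
\begin{equation}\label{eq:sumh}
\sum_\rho\|h_\rho\|_{Z^{r'}}^2\lesssim\|h\|_{Z^{r'}}^2.
\end{equation}

\emph{The interaction picture.} Fix $\rho$. Let $\vartheta$ be a smooth real function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $t\ge0$ put
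\begin{equation}\label{eq:It}
I_t=\vartheta\Big(\frac{e\cdot y}{c(\rho+t)}\Big)I,\qquad\text{so that}\qquad
|\partial_y^\alpha I_t|\lesssim(\rho+t+|x|)^{-1}(\rho+t)^{-|\alpha|}.
\end{equation}
Let $\Pi(t)$ be the unitary operators, given by the Dyson series, which solve
\[
i\Pi'(t)=e^{itH_a}I_te^{-itH_a}\Pi(t),\qquad\Pi(0)=1.
\]
For $\xi\in X_a$, the operator $\Pi_\xi=e^{i\xi\cdot y}\Pi e^{-i\xi\cdot y}$ solves the same equation with $I_t(y-2t\xi,x^a)$ in place of $I_t$. By \eqref{eq:It}, every $\xi$-derivative of this potential is $O((\rho+t)^{-1})$. Put $\ell=\log(3+t/\rho)$. Duhamel's formula and induction on $|\alpha|$ give
\[
\|\partial_\xi^\alpha\Pi_\xi(t)\|_{L^2\to L^2}+(\rho+t)\|\partial_\xi^\alpha\Pi_\xi'(t)\|_{L^2\to L^2}\lesssim\ell^{|\alpha|}.
\]
At $\xi=0$ these derivatives are the iterated commutators with $y$. Hence, for unit cubes $Q,Q'\subset X_a$ and every integer $l\ge0$,
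\begin{equation}\label{eq:offd}
\|\one Q\Pi(t)\one{Q'}\|+(\rho+t)\|\one Q\Pi'(t)\one{Q'}\|\lesssim_l\ell^{\,l}(1+\dist(Q,Q'))^{-l}.
\end{equation}
The multiplier $F$ has the same off-diagonal decay, without the factor $\ell^{\,l}$. By Young's inequality, $\pi(t)=\Pi(t)Fh_\rho$ therefore satisfies
\begin{equation}\label{eq:pi}
\|\bra{y/\rho}\pi(t)\|_{Z^{r'}}+(\rho+t)\|\bra{y/\rho}\pi'(t)\|_{Z^{r'}}\lesssim\ell^C\|h_\rho\|_{Z^{r'}}.
\end{equation}

Let $\psi(t)=e^{it(\zeta-H_a)}\pi(t)$, and let $\Omega_t=\{e\cdot y\ge c(\rho+t),\ |y|\le C(\rho+t)\}$ with $C$ large. Then
\begin{equation}\label{eq:loc}
\|\widetilde F\psi(t)\|_{L^2(X\setminus\Omega_t)}\lesssim(\rho+t)^{-2}\|h_\rho\|_{L^2}.
\end{equation}
Indeed, $e\cdot y\ge2c\rho$ on the support of $h_\rho$. By \eqref{eq:offd}, the operator $\Pi(t)F$ moves the support in $y$ by at most $c(\rho+t)/3$, up to an error of the size stated. The kernel of $e^{it\Delta_y}\widetilde F$ decays rapidly at distance greater than $c(\rho+t)/3$ from $2t\supp\widetilde F$. Finally, $e^{-itH^a}$ does not act on $y$.

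\emph{The equation.} Define
\[
w_\rho=i\int_0^\infty\widetilde F\psi(t)\,dt,\qquad w=\sum_\rho w_\rho.
\]
The integral converges in $L^2$ because $\Im\zeta>0$, and the sum is finite. Since $i\psi'=(H_a+I_t-\zeta)\psi$ in the weak sense, we have $(H_a+I-\zeta)w_\rho=Fh_\rho+g_\rho$ with
\[
g_\rho=i\int_0^\infty\big([I_t,\widetilde F]\psi(t)+(I-I_t)\widetilde F\psi(t)\big)\,dt.
\]
By \eqref{eq:It}, the operator $\bra x^s[I_t,\widetilde F]$ has norm $O((\rho+t)^{s-2})$ on $L^2$. The function $\bra x^s(I-I_t)$ is bounded and vanishes on $\Omega_t$. Hence \eqref{eq:loc} gives $\|g_\rho\|_+\lesssim\rho^{-1/4}\|h_\rho\|_{L^2}$. Summing over $\rho$ we obtain the bound for $g$. The equation then shows that $w\in H^2$.

\emph{The bounds for $w$.} Split $w_\rho=\sum_{j\ge0}w_{\rho,j}$ according to the time intervals $\Lambda_0=[0,\rho]$ and $\Lambda_j=[2^{j-1}\rho,2^j\rho]$. If $t_j$ is the left endpoint of $\Lambda_j$, then
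\[
w_{\rho,j}=\Phi_{\Lambda_j}\pi(t_j)+\int_{\Lambda_j}\Phi_{\Lambda_j\cap[t,\infty)}\pi'(t)\,dt.
\]
On $\Lambda_j$ we have $\ell\lesssim1+j$. Lemma \ref{lem:free} and \eqref{eq:pi} give
\[
2^{j/r}\|w_{\rho,j}\|_{Z^r}+(2^j\rho)^{-1/2}\|w_{\rho,j}\|_{L^2}\lesssim(1+j)^C\|h_\rho\|_{Z^{r'}}.
\]
By \eqref{eq:loc}, $w_{\rho,j}$ is supported in a shell $|y|\simeq2^j\rho$, up to an error of $L^2$ norm $O((2^j\rho)^{-1}\|h_\rho\|_{L^2})$. These errors are summable in $j$ and $\rho$. For fixed $j$ the shells have bounded overlap, so that
\[
\|w\|_{Z^r}\lesssim\|h\|_{L^2}+\sum_j(1+j)^C2^{-j/r}\Big(\sum_\rho\|h_\rho\|_{Z^{r'}}^2\Big)^{1/2}\lesssim\|h\|_{Z^{r'}}
\]
by \eqref{eq:sumh}. The bound for $\|w\|_-$ follows from the convergence of $\sum_{j,\rho}(1+j)^C(2^j\rho)^{1/2-s}$.
\end{proof}

\section{Estimates for the perturbed resolvent}

From $N$-body spectral theory we need only the limiting absorption principle, in its Besov space form. It is proved in \cite[Section 9.4]{ABG} for a class of interactions which includes first order terms. For electric potentials see also \cite{PSS,JP,AIIS}.

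\begin{lemma}[Limiting absorption principle]\label{lem:LAP}
Assume \textbf{(H)}. The set $\cT$ is closed and countable. If $K\subset\R\setminus\cT$ is compact, then
\begin{equation}\label{eq:LAP}
\|\one{|x|\le\rho}R(z)\one{|x|\le\rho'}\|_{L^2\to L^2}\lesssim(\rho\rho')^{1/2},\qquad \rho,\rho'\ge1,\quad\Re z\in K,\quad\Im z\ne0.
\end{equation}
The weak limits $R(\lambda\pm i0):L^2_+\to L^2_-$ exist and are weakly continuous in $\lambda\in\R\setminus\cT$.
\end{lemma}

We also use two standard facts. By the diamagnetic inequality and the heat kernel bounds for Kato potentials \cite{Si}, we have $|e^{-tH}(x,x')|\lesssim e^{-c|x-x'|^2}$, locally uniformly in $t>0$. Thus
\begin{equation}\label{eq:heat}
e^{-tH}:\ L^p+\cL^p\longrightarrow L^q\cap\cL^q,\qquad1\le p\le q\le\infty.
\end{equation}
Next, each $W_a$ is a local operator with relative bound zero. Hence, uniformly in $x$,
\begin{equation}\label{eq:ell}
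\|u\|_{H^2(B(x,1))}\lesssim\|u\|_{L^2(B(x,2))}+\|Hu\|_{L^2(B(x,2))}.
\end{equation}

\subsection{The radiation estimate}\label{sub:rad}
Let $q=\frac{2(d+1)}{d-1}$ and
\[
\cX=\cL^q\cap L^2_-,\qquad\cX^*=\cL^{q'}+L^2_+,
\]
so that $\cX^*\subset L^2\subset\cX$. Let $z$ range over a bounded set. For $u\in H^2$ with $f=(H-z)u\in\cX^*$ we put
\[
\cN(u)=\|u\|_-+\|f\|_{\cX^*}+\|f\|_{\cX^*}^{1/2}\|u\|_{\cX}^{1/2},\qquad
\|u\|_{2,-}=\sum_{|\alpha|\le2}\|\partial^\alpha u\|_-.
\]
From \eqref{eq:ell} and the identity $|\Im z|\|u\|_{L^2}^2=|\Im\bra{f,u}|$ we get
\begin{equation}\label{eq:basic}
\|u\|_{2,-}+|\Im z|^{1/2}\|u\|_{H^1}\lesssim\cN(u),\qquad
\|\partial u\|_{\cX}\lesssim\|u\|_{\cX}+\|f\|_{\cX^*}.
\end{equation}

A real, positively homogeneous function $m\in C^\infty(X\setminus\{0\})$ is called \emph{admissible} if, for every $c$, we have $m(x)=m(x_c)$ in a neighborhood of $X_c\setminus\{0\}$. We use the same word for a smooth real function on $X$ which agrees with such a function for large $|x|$. For a unit vector $\omega$, we denote by $X_{a(\omega)}$ the smallest subspace of the family containing $\omega$.

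The next two lemmas are a stationary form of Yafaev's estimates \cite{Ya}. We give the proofs, since we need them for sources in $\cX^*$.

\begin{lemma}\label{lem:comm}
Let $m\in C^\infty(X)$ be admissible of degree $1$, and let $M=\frac12(\partial m\cdot D+D\cdot\partial m)$. Then for $u,w\in H^2$
\[
\Big|\bra{Hu,Mw}-\bra{Mu,Hw}-2i\int m''\partial u\cdot\partial\overline w\,dx\Big|\lesssim\|u\|_{2,-}\|w\|_{2,-}.
\]
\end{lemma}

\begin{proof}
The Laplacian gives the main term and an error with coefficient $\Delta^2m=O(\bra x^{-3})$. It remains to bound the forms
\[
b(u,w)=\bra{W_cu,Mw}-\bra{Mu,W_cw}.
\]
For some $\delta\in(0,1)$ we have $m(x)=m(x_c)$ in $U=\{|x^c|<\delta|x|,\ |x|>1/\delta\}$. In $U$ the symmetric operators $M$ and $W_c$ act on different variables. Therefore $b(u,w)=0$ if $u$ or $w$ is supported in $U$. It follows that $b(u,w)=b(\chi u,\chi w)$ for a symbol $\chi$ of order $0$ on whose support $\bra{x^c}\simeq\bra x$.

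On this support, the contribution of $V_c^L$ has the coefficient $\partial m\cdot\partial V_c^L=O(\bra x^{-2})$. For the rest of $W_c$ no cancellation is needed, since $2s=1+\mu$ gives $\|(W_c-V_c^L)\chi u\|_+\lesssim\|u\|_{2,-}$.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $J,m\in C^\infty(X)$ be admissible of degree $0$ and $1$ respectively. Then
\[
\|\bra x^{1/2}\partial J\cdot\partial u\|_{L^2}\lesssim\cN(u),\qquad
\int|m''\partial u\cdot\partial\overline w|\,dx\lesssim\cN(u)\cN(w).
\]
Here $\cN(w)$ may be formed with another value of $z$, and with another operator satisfying \textbf{(H)} for the same family of subspaces.
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$ and let $a=a(\omega)$. Let $P(x)$ be the orthogonal projection onto $X_a\cap x_a^\perp$. By Lemma \ref{lem:yaf} in the Appendix there is a convex admissible function $m_\omega$ of degree $1$, equal to a positive multiple of $|x_a|$ near $\omega$. We smooth it in the unit ball and apply Lemma \ref{lem:comm} with $w=u$. By \eqref{eq:basic},
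\[
|\Im\bra{Hu,Mu}|\le|\bra{f,Mu}|+|\Im z||\bra{u,Mu}|\lesssim\cN(u)^2.
\]
The Hessian of $|x_a|$ is $|x_a|^{-1}P$. So there is an open cone $\Gamma\ni\omega$ such that
\begin{equation}\label{eq:rad}
\int_{\Gamma\cap\{|x|\ge1\}}|x|^{-1}|P\partial u|^2\,dx\lesssim\cN(u)^2.
\end{equation}

For large $x$ in a smaller cone, $J$ and $m$ are homogeneous functions of $x_a$. Euler's identity gives $\partial J=P\partial J$ and $m''=Pm''P$ there, and both are $O(|x|^{-1})$. Hence \eqref{eq:rad} proves the two claims in that region. Finitely many such regions cover the complement of a ball, and in the ball we use \eqref{eq:basic}.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}\label{sub:main}
The second estimate in \eqref{eq:main} follows from the first and \eqref{eq:heat}, since $e^{-H}R(z)=e^{-H/2}R(z)e^{-H/2}$. In the first estimate it is enough to take $q=p'=\frac{2(d+1)}{d-1}$ and $0<|\Im z|\le1$.

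We keep this $q$ fixed and argue by induction on $\dim X$. The case $X=\{0\}$ is trivial, because $0\in\cT$. A subsystem $H^a$ satisfies \textbf{(H)} for the subspaces $X_c\cap X^a$ with $X_c\supset X_a$. Its value of $d$ is not smaller than that of $H$, and its exceptional energies lie in $\cT$. We may thus assume the estimate for all $H^a$ with $X_a\neq\{0\}$.

\emph{Step 1: reduction to a cone.} Let $f\in\cX^*$ and $u=R(z)f\in H^2$. We shall prove that every unit vector $\omega$ lies in an open cone $\Gamma_0$, independent of $z$ and $f$, such that
\begin{equation}\label{eq:goal}
\|\one{\Gamma_0}u\|_{\cL^q}\lesssim\cN(u).
\end{equation}
This implies the theorem. Indeed, by compactness of the sphere we get $\|u\|_{\cX}\lesssim\cN(u)$, and hence
\begin{equation}\label{eq:apri}
\|u\|_{\cX}\lesssim\|u\|_-+\|f\|_{\cX^*}.
\end{equation}
By \eqref{eq:LAP}, $R(z)$ is uniformly bounded from $L^2_+$ to $L^2_-$. By \eqref{eq:apri} it is then bounded from $L^2_+$ to $\cX$, and by duality from $\cX^*$ to $L^2_-$. A second application of \eqref{eq:apri} shows that it is uniformly bounded from $\cX^*$ to $\cX$.

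\emph{Step 2: localization.} Fix $\omega$, and let $a=a(\omega)$ and $y=x_a$. The terms $W_c$ with $\omega\in X_c$ are those contained in $H_a$. For the other indices $c$ we have $|x^c|\gtrsim|x|$ in a cone around $\omega$. Cutting off the sum of the corresponding $V_c^L$, we obtain a potential $I$ satisfying \eqref{eq:I} and a smaller open cone $\Gamma\ni\omega$ such that
\begin{equation}\label{eq:split}
H=H'+S,\qquad H'=H_a+I,\qquad|Su|\lesssim\bra x^{-2s}(|u|+|\partial u|)\quad\text{for large }x\in\Gamma.
\end{equation}
The operator $H'$ satisfies \textbf{(H)}, with $I$ attached to the subspace $\{0\}$.

Let $\delta>0$ be a small number, to be fixed in Step 3. By Lemma \ref{lem:yaf} there is an admissible $J\in C^\infty(X)$ of degree $0$ with the following properties. It equals $1$ for large $x$ in an open cone $\Gamma_1\ni\omega$. Its support lies in a closed subcone of $\Gamma$, and on the support the bound in \eqref{eq:split} holds and
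\[
|x^a|\le\delta|y|,\qquad|y|\ge2/\delta.
\]

Write $f=f_1+f_2$ with $\|f_1\|_{\cL^{q'}}+\|f_2\|_+\lesssim\|f\|_{\cX^*}$. Then $v=Ju$ solves
\begin{equation}\label{eq:v}
(H_a+I-z)v=Jf_1+f_3,\qquad\|\bra x^{1/2}f_3\|_{L^2}\lesssim_\delta\cN(u),
\end{equation}
where $f_3=Jf_2-JSu+[H_a,J]u$. To check the bound, apply Lemma \ref{lem:rad} to the term $\partial J\cdot\partial u$ in the commutator. The other terms of the commutator have coefficients $O(\bra x^{-2})$, because $A_c\cdot\partial J=0$ for large $x$ in a conic neighborhood of $X_c$.

Since $\cT$ is closed, we can choose a small $\eta_0>0$ such that $K-[0,\eta_0^2]$ does not meet $\cT$. Choose $\eta_1>\eta_0$ with $\max K-\eta_1^2\le\inf\sigma(H^a)-1$. Let
\[
\Sigma=\{|\eta|\le\eta_0\}\cup\{|\eta|\ge\eta_1\},
\]
and write $1=F+G$, where $F\in C_c^\infty(X_a\setminus\{0\})$ is real and $G$ is supported in $\Sigma$. We estimate $Gv$ and $Fv$ separately.

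\emph{Step 3: the term $Gv$.} Let $\mathcal G(z)=\one\Sigma(D_y)(H_a-z)^{-1}$. After a Fourier transform in $y$, its fibers are $(H^a+|\eta|^2-z)^{-1}$ with $\eta\in\Sigma$. For $|\eta|\le\eta_0$ they satisfy \eqref{eq:LAP} and the induction hypothesis. For $|\eta|\ge\eta_1$ they are uniformly bounded on $L^2$. By Plancherel and Minkowski,
\[
\|\phi\|_{\cL^q(X)}\lesssim\|\widehat\phi\|_{L^2_\eta\cL^q(X^a)},\qquad
\|\widehat\phi\|_{L^2_\eta\cL^{q'}(X^a)}\lesssim\|\phi\|_{\cL^{q'}(X)}.
\]
Therefore, for $\sigma\ge1$, $\Re z\in K$ and $\Im z\ne0$,
\begin{equation}\label{eq:G1}
\|\mathcal G(z)\|_{\cL^{q'}\to\cL^q}\lesssim1,\qquad
\|\one{|x^a|\le\sigma}\mathcal G(z)\one{|x^a|\le\sigma}\|_{L^2\to L^2}\lesssim\sigma.
\end{equation}
Put $z'=z+i\sigma^{-1}\operatorname{sgn}\Im z$. At $z'$ we have $\mathcal G^*\mathcal G=\mathcal G\mathcal G^*=\Im\mathcal G/\Im z'$, and so
\begin{equation}\label{eq:G2}
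\|\mathcal G(z')\|_{\cL^{q'}\to L^2}+\|\mathcal G(z')\|_{L^2\to\cL^q}\lesssim\sigma^{1/2}.
\end{equation}

Suppose that $(H_a-z)\psi=g_1+g_2$, where all three functions are supported in $|x^a|\le\sigma$ and have $\eta$-support in $\Sigma$. We claim that
\begin{equation}\label{eq:G3}
\sigma^{-1/2}\|\psi\|_{H^1}+\|\psi\|_{\cL^q}\lesssim\|g_1\|_{\cL^{q'}}+\sigma^{1/2}\|g_2\|_{L^2}.
\end{equation}
Let $\psi_1=\beta(x^a/\sigma)\mathcal G(z')g_1$, where $\beta$ is a cutoff equal to $1$ on the unit ball. By \eqref{eq:G2} and ellipticity, $\|\mathcal G(z')g_1\|_{H^1}\lesssim\sigma^{1/2}\|g_1\|_{\cL^{q'}}$. Hence $(H_a-z)\psi_1-g_1$ has $L^2$ norm $O(\sigma^{-1/2}\|g_1\|_{\cL^{q'}})$. The second bound in \eqref{eq:G1}, applied to $\psi-\psi_1$, now controls $\sigma^{-1/2}\|\psi\|_{L^2}$, and the $H^1$ norm follows by ellipticity. The $\cL^q$ norm is controlled by writing $\psi=\mathcal G(z')(g_1+g_2+(z-z')\psi)$. This proves \eqref{eq:G3}.

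Let $\chi_\rho(y)$, $\rho=1,2,4,\dots$, be a dyadic partition of unity with $\chi_\rho$ supported in $|y|\le2\rho$. By \eqref{eq:v},
\[
(H_a-z)\chi_\rho v=\chi_\rho Jf_1+\chi_\rho f_3+B_\rho v,\qquad B_\rho=[-\Delta_y,\chi_\rho]-I\chi_\rho.
\]
All terms are supported in $|x^a|\le2\delta\rho$, and they vanish unless $\delta\rho\ge1$. The operator $B_\rho$ is of first order, with coefficients $O(\rho^{-1})$ supported in $\bra y\simeq\rho$. It does not depend on $\delta$.

Since $G-1$ is a convolution in $y$ with a Schwartz function, commuting $G$ with $\chi_\rho$ or $B_\rho$ gains a factor $\rho^{-1}$. As $\bra y\simeq\bra x$ on the support of $v$, this gives
\begin{equation}\label{eq:G4}
\sum_\rho\big(\|[G,\chi_\rho]v\|_{H^1}^2+\rho\|[G,B_\rho]v\|_{L^2}^2\big)\lesssim\|\bra y^{-1}v\|_{H^1}^2\lesssim_\delta\cN(u)^2.
\end{equation}
Put $Y^2=\sum_\rho\rho^{-1}\|\chi_\rho Gv\|_{H^1}^2$. This is finite, and $\sum_\rho\rho\|B_\rho Gv\|_{L^2}^2\lesssim Y^2$. We apply \eqref{eq:G3} to $\psi=G\chi_\rho v$ with $\sigma=2\delta\rho$ and $g_1=G\chi_\rho Jf_1$. Squaring, summing over $\rho$ and using \eqref{eq:v} and \eqref{eq:G4}, we obtain
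\[
\delta^{-1}Y^2+\sum_\rho\|\chi_\rho Gv\|_{\cL^q}^2\le C\delta Y^2+C_\delta\cN(u)^2,
\]
with $C$ independent of $\delta$. We fix $\delta$ so small that the first term on the right is absorbed. Since $q\ge2$, we conclude that
\begin{equation}\label{eq:slow}
\|Gv\|_{\cL^q}\lesssim\cN(u).
\end{equation}

\emph{Step 4: the term $Fv$.} Choose a basis of $X_a$ made of unit vectors $e$ close to $\omega$. Let $\Gamma_0\ni\omega$ be an open cone with closure in $\Gamma_1\cup\{0\}$, on which $e\cdot y\ge|y|/2$ for each of these vectors. The half spaces $\{\pm e\cdot\eta>0\}$ cover $X_a\setminus\{0\}$. Hence $F$ is a finite sum of terms $(e\cdot\eta)F_0(\eta)$, where $F_0\in C_c^\infty$ is real and supported in $\{\pm e\cdot\eta>0\}$. We fix one such term.

The function $m=(e\cdot x)J$ is admissible of degree $1$, because every $X_c$ which meets $\Gamma$ contains $e$. Let $M$ be the associated operator. For large $x\in\Gamma_1$ we have $Mu=e\cdot Dv$. The kernel of $F_0$ decays rapidly, and therefore
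\[
\|\one{\Gamma_0}F_0(Mu-e\cdot Dv)\|_{L^2}+\|\one{\Gamma_0\cap\{|y|\le1\}}F_0Mu\|_{L^2}\lesssim\|u\|_{2,-}\lesssim\cN(u).
\]
By duality, it remains to prove that
\begin{equation}\label{eq:fast}
|\bra{Mu,F_0h}|\lesssim\cN(u)
\end{equation}
when $h$ has bounded support in $\Gamma_0\cap\{|y|\ge1\}$ and $\|h\|_{\cL^{q'}}\le1$.

Choose $\zeta\in\{z,\overline z\}$ with $\pm\Im\zeta>0$. Proposition \ref{pr:par} and \eqref{eq:emb} give $w\in H^2$ such that
\[
(H'-\zeta)w=F_0h+g,\qquad\|w\|_{\cX}+\|g\|_+\lesssim1.
\]
Thus $\cN(w)\lesssim1$, where $\cN(w)$ is formed with $H'$ and $\zeta$. By \eqref{eq:basic} we also have $\|Mw\|_{\cX}\lesssim1$. Since $(H'-\overline\zeta)u=f-Su+(z-\overline\zeta)u$,
\begin{align*}
\bra{Mu,F_0h}={}&\big(\bra{Mu,H'w}-\bra{H'u,Mw}\big)\\
&+\bra{f,Mw}-\bra{Su,Mw}+(z-\overline\zeta)\bra{u,Mw}-\bra{Mu,g}.
\end{align*}
The first line is $O(\cN(u))$ by Lemma \ref{lem:comm} for $H'$ and by Lemma \ref{lem:rad}. The four remaining terms are bounded by constant multiples of
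\[
\|f\|_{\cX^*},\qquad\|u\|_{2,-}\|w\|_{2,-},\qquad|\Im z|\|u\|_{L^2}\|w\|_{H^1},\qquad\|u\|_{2,-}.
\]
For the second of them we used \eqref{eq:split} on the support of $J$. All four are $O(\cN(u))$ by \eqref{eq:basic}, and \eqref{eq:fast} follows.

Outside a bounded set we have $u=Gv+Fv$ in $\Gamma_0$. Hence \eqref{eq:slow} and \eqref{eq:fast} prove \eqref{eq:goal}, and the proof is complete.\qed

\begin{remark}\label{rem:const}
The proof shows that the constants in \eqref{eq:main} are uniform over a family of operators with the same subspaces, under two conditions. The bounds in \textbf{(H)}, the relative bounds of the $W_a$ and \eqref{eq:heat} must be uniform. Moreover, \eqref{eq:LAP} must hold uniformly for all subsystems on a fixed neighborhood of $K$.
\end{remark}

\subsection{Proof of Theorem \ref{th:2}}
We run the same argument for functions of $(\tau,x)\in\R\times X$, with the exponents
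\[
q=\tfrac{2d}{d-2},\qquad r=\tfrac{2k}{k-2}.
\]
Every norm in $x$ is now followed by the $L^2$ norm in $\tau$. The numbers $z$ and $\zeta$ are replaced by the operators $i\partial_\tau\pm i\epsilon$, $\epsilon>0$, with real part $i\partial_\tau$ and imaginary part $\pm\epsilon$. By the spectrum of a function we mean its spectral support for $i\partial_\tau$. The statement to be proved by induction is
\begin{equation}\label{eq:T}
\|(H-i\partial_\tau\mp i\epsilon)^{-1}f\|_{L^2_\tau\cL^q}\lesssim\|f\|_{L^2_\tau\cL^{q'}},
\end{equation}
uniformly in $\epsilon$, for $f$ with spectrum in a given compact set $K\subset\R\setminus\cT$. We go through the places where the nature of $z$ or of the norms was used.

(i) Identities and weighted $L^2$ estimates, such as \eqref{eq:LAP} and the second bound in \eqref{eq:free3}, carry over by Plancherel's theorem in $\tau$.

(ii) Let $\varphi\in C_c^\infty(\R\setminus\cT)$ be nonnegative and equal to $1$ on $K$. The convolution $\varphi(i\partial_\tau)$ is bounded on all our spaces and preserves supports in $x$. We apply it to $f_1$, $f_2$ and to the test functions in each duality argument, and we enlarge $K$ accordingly. Then all functions in Sections \ref{sub:rad} and \ref{sub:main} have spectrum in a fixed compact subset of $\R\setminus\cT$. On such functions $z$ acts boundedly in every norm, which gives \eqref{eq:basic}.

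(iii) In Lemma \ref{lem:free} we now have $e^{it\zeta}h(\tau)=e^{-\epsilon t}h(\tau-t)$. A shift of $\zeta$ by a real number is a conjugation by a modulation in $\tau$, and preserves all norms. The first bound in \eqref{eq:free3} is the retarded endpoint Strichartz estimate in $\R^k$, $k\ge3$, of Keel and Tao \cite{KT}. The factor $e^{-\epsilon t}$ is harmless, since for $t\ge0$ it is an average of the functions $e^{it\lambda}$. In place of \eqref{eq:free5}, the dispersive estimate gives
\[
\|\Phi_\Lambda\|_{L^2_\tau L^1\to L^2_\tau L^\infty}\lesssim T^{-(k-2)/2}.
\]
Since $\frac{k-2}2(1-\frac2r)=\frac2r$, the interpolation again yields \eqref{eq:free1} and \eqref{eq:free2}.

(iv) In Proposition \ref{pr:par}, $\Pi(t)$ acts only on $x$, while $e^{it\zeta}$ is a contraction acting only on $\tau$. The sums over $\rho$, there and in Step 3, are either absolutely convergent or taken in $\ell^2$. They are therefore compatible with the $L^2_\tau$ norm.

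(v) In Step 3, the fiber with $|\eta|\le\eta_0$ is reduced by a modulation to \eqref{eq:T} for $H^a$, with spectrum in $K-|\eta|^2$.

The rest of the proof is unchanged, and \eqref{eq:T} follows. Now let $f\in L^2_\tau\cL^{q'}$ have compact support in $\tau$. We apply \eqref{eq:T} to $\varphi(i\partial_\tau)f$, take the difference of the two signs and let $\epsilon\to0$. This gives
\[
\Big\|\int_\R e^{-i(\tau-\tau')H}\varphi(H)f(\tau')\,d\tau'\Big\|_{L^2_\tau\cL^q}\lesssim\|f\|_{L^2_\tau\cL^{q'}}.
\]
By the $TT^*$ argument, $e^{-i\tau H}E_H(K)$ maps $L^2$ to $L^2_\tau\cL^q$. Since $e^HE_H(K)$ is bounded on $L^2$, \eqref{eq:heat} allows us to replace $\cL^q$ by $L^q$. Interpolation with the $L^\infty_\tau L^2$ bound gives \eqref{eq:str} when $\frac2p+\frac dq=\frac d2$. Larger values of $q$ follow from \eqref{eq:heat}.\qed

\subsection{Proof of Theorem \ref{th:3}}
Recall that $0\in\cT$, so $|z|\ge\delta$. Suppose first that $z$ stays in a bounded set. Either $|\Im z|\ge\delta/2$, and $R(z)$ is bounded on $L^2$, or $\dist(\Re z,\cT)\ge\delta/2$, and Theorem \ref{th:1} applies. In both cases \eqref{eq:coul} follows from \eqref{eq:heat}.

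Now let $|z|$ be large. Write $H=-\Delta+V$ and $H_\gamma=-\Delta+\gamma V$. A dilation by $|z|^{1/2}$ transforms $H/|z|$ into $H_\gamma$ with $\gamma=|z|^{-1/2}$. Thus \eqref{eq:coul} is equivalent to a uniform $L^p\to L^q$ bound for $e^{-H_\gamma}(H_\gamma-\zeta)^{-1}$, where $\zeta=z/|z|$ and $\gamma$ is small. If $\Re\zeta\le\frac34$, then $\dist(\zeta,\sigma(H_\gamma))\ge\frac12$ and we use \eqref{eq:heat}. If $\Re\zeta\ge\frac34$ we use Remark \ref{rem:const}. The uniform version of \eqref{eq:LAP} which it requires is Lemma \ref{lem:small} in the Appendix, applied to each subsystem.\qed

\section{Restriction type estimates}

By Lemma \ref{lem:LAP}, the spectral measure has a weakly continuous density $E_H'(\lambda):L^2_+\to L^2_-$ on $\R\setminus\cT$.

\begin{theorem}\label{th:restr}
Assume \textbf{(H)} and let $1\le p\le\frac{2(d+1)}{d+3}$. Then
\begin{equation}\label{eq:restr}
\|E_H'(\lambda)\phi\|_{L^{p'}}\le C(\lambda)\|\phi\|_{L^p},\qquad\lambda\in\R\setminus\cT,
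\end{equation}
with $C(\lambda)$ locally bounded. In the setting of Theorem \ref{th:3} we have $C(\lambda)\lesssim|\lambda|^{\theta(p,p')}$ for $\dist(\lambda,\cT)\ge\delta$.
\end{theorem}

\begin{proof}
For $\phi\in C_c^\infty$ and $t>0$, the continuity of the density gives
\[
\bra{E_H'(\lambda)\phi,\phi}=\frac{e^{t\lambda}}\pi\lim_{\epsilon\downarrow0}\Im\bra{e^{-tH}R(\lambda+i\epsilon)\phi,\phi}.
\]
The convergence is locally uniform in $t$. We apply \eqref{eq:main} with $t=1$, or \eqref{eq:coul} with $t=|\lambda+i\epsilon|^{-1}$. The form on the left is nonnegative, so the Cauchy--Schwarz inequality gives \eqref{eq:restr}.
\end{proof}

We next show that the exponents cannot be improved.

\begin{proposition}\label{pr:sharp}
Assume \textbf{(H)}. Suppose that $\dim X_a=d$, that $H^a$ has a discrete eigenvalue $\lambda_0$, and that $K$ contains an open subinterval of $(\lambda_0,\infty)$. If \eqref{eq:restr} holds uniformly on $K$ for some $p\le2$, then $p\le\frac{2(d+1)}{d+3}$. The same is therefore true of \eqref{eq:main} with $q=p'$. If \eqref{eq:str} holds for some $p,q\ge2$, then $\frac2p+\frac dq\le\frac d2$.
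\end{proposition}

\begin{proof}
Let $\lambda$ be a point of that interval, and let $0\le\beta\in C_c^\infty(\R)$ with $\beta(0)=1$. For small $\epsilon$, \eqref{eq:restr} implies
\begin{equation}\label{eq:window}
\|\beta((H-\lambda)/\epsilon)\|_{L^p\to L^{p'}}\lesssim\epsilon.
\end{equation}
Choose $\omega$ with $a(\omega)=a$ and conjugate $H$ by the translation by $t\omega$. As $t\to\infty$ these operators converge to $H_a$ on the core $C_c^\infty$, and hence in the strong resolvent sense. The norms are translation invariant, so \eqref{eq:window} holds for $H_a$.

An eigenfunction $\psi$ of $H^a$ for $\lambda_0$ is bounded and decays exponentially \cite{Si}. Testing on functions $\phi(y)\psi(x^a)$ and letting $\epsilon\to0$, we obtain the $L^p\to L^2$ restriction inequality for a sphere in $\R^d$. Knapp's example then gives $p\le\frac{2(d+1)}{d+3}$.

In the same way, \eqref{eq:str} implies a Strichartz estimate for $e^{it\Delta}$ on $\R^d$, for data with frequencies in a fixed annulus. Wave packets of large width force $\frac2p+\frac dq\le\frac d2$.
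\end{proof}

For a neutral atom without magnetic field, take $X_a=\{x_1=\dots=x_{N-1}=0\}$. Then $H^a$ describes the positive ion, which has a discrete ground state by Zhislin's theorem. Its energy is the bottom of the essential spectrum of $H$. So the exponents are sharp on every interval above this point.

\section{Appendix}

The construction in the first lemma is Yafaev's \cite{Ya}.

\begin{lemma}\label{lem:yaf}
Let $\omega$ be a unit vector and $a=a(\omega)$.
\begin{enumerate}
\item There is a convex admissible function of degree $1$ which equals a positive multiple of $|x_a|$ near $\omega$.
\item Every conic neighborhood of $\omega$ contains the support in $X\setminus\{0\}$ of an admissible function of degree $0$ which equals $1$ near $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon>0$ be small. For each $c$ with $n_c=\dim X_c\ge1$, choose a smooth probability density $\varphi_c$ supported in the set of $t_c>0$ with $1+\epsilon^{n_c}\le t_c^2\le1+2\epsilon^{n_c}$. Put
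\begin{equation}\label{eq:m}
m(x)=\int\max_c\,(t_c|x_c|)\prod_c\varphi_c(t_c)\,dt_c.
\end{equation}
This function is convex and homogeneous of degree $1$, and $m(x)\ge|x|$. Near a point $x\ne0$, the indices with $x_c=0$ do not attain the maximum. For the others we use $t_c|x_c|$ as integration variables, and we see that $m$ is smooth.

Let $x\in X_b$ be a unit vector, and suppose that the maximum is attained at an index $c$ with $X_c\not\subset X_b$. Then $t_c|x_c|\ge1$, so $|x^c|^2\le2\epsilon^{n_c}$. The subspace $X_{c'}=X_c\cap X_b$ is strictly smaller than $X_c$. Since $x^b=0$, we have $|x^{c'}|^2\le C|x^c|^2$, with $C$ depending only on the family. For small $\epsilon$ it follows that $X_{c'}\ne\{0\}$ and
\[
t_{c'}^2|x_{c'}|^2\ge(1+\epsilon^{n_c-1})(1-2C\epsilon^{n_c})>1+2\epsilon^{n_c}\ge t_c^2|x_c|^2,
\]
a contradiction. By compactness of the set of parameters, only indices with $X_c\subset X_b$ attain the maximum in a neighborhood of $x$. Thus $m$ is admissible.

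If $\omega\notin X_c$ then $|\omega_c|<1$, so $t_c|\omega_c|<1$ for small $\epsilon$. If $\omega\in X_c\neq X_a$ then $n_c>n_a$ and $t_c<t_a$. Hence near $\omega$ the maximum is attained at $a$, which proves (1).

We have $|\partial m|\le1+\epsilon$ and $x\cdot\partial m=m\ge|x|$. Therefore $|\partial m-x/|x||^2\le3\epsilon$. The components of $\partial m$ are admissible of degree $0$. To prove (2) we take $\beta(\partial m)$, where $\beta\in C_c^\infty(X)$ has small support and equals $1$ near $\omega$, and then choose $\epsilon$ small.
\end{proof}

The second lemma is a Morawetz estimate for small charges.

\begin{lemma}\label{lem:small}
Let $V$ be the potential in Theorem \ref{th:3}. There is $\gamma_0>0$ such that $H_\gamma=-\Delta+\gamma V$ satisfies \eqref{eq:LAP} with $K=[\frac12,2]$, uniformly for $0\le\gamma\le\gamma_0$.
\end{lemma}

\begin{proof}
We include in the maximum in \eqref{eq:m} one more function, $t_0(25+|x|^2/4)^{1/2}$, and average smoothly over $t_0\in[1,1+\epsilon]$. The new function $m$ is smooth and convex on $X$. It satisfies $m''\gtrsim1$ for $|x|\le2$, it is unchanged for $|x|\ge10$, and it is even in $x^c$ near each $X_c$. For $\rho\ge1$, the function $m_\rho=\rho\,m(x/\rho)$ therefore satisfies
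\[
|\partial m_\rho\cdot\partial V|\lesssim\rho^{-1}\one{|x|\le10\rho}\sum_{X^c\neq\{0\}}|x^c|^{-1}+(\rho+|x|)^{-2},\qquad|\Delta^2m_\rho|\lesssim(\rho+|x|)^{-3}.
\]

We may assume $|\Im z|\le1$. Let $f$ be supported in $|x|\le\rho'$ with $\|f\|_{L^2}^2=1/\rho'$, and let $u=(H_\gamma-z)^{-1}f$. For a large $\rho_0$ put
\[
Y=\sup_{\rho\ge\rho_0}\rho^{-1}\|u\|_{H^1(|x|\le\rho)}^2<\infty.
\]
Below, $C_0$ denotes constants which may depend on $\rho_0$, while $C$ does not. As in \eqref{eq:basic},
\[
\int|f|(|u|+|\partial u|)\,dx+|\Im z|\|u\|_{H^1}^2\le C_0(1+Y^{1/2}).
\]
If $M$ is the operator associated with $m_\rho$, then
\[
\int\Big(2m_\rho''\partial u\cdot\partial\overline u-\big(\tfrac12\Delta^2m_\rho+\gamma\,\partial m_\rho\cdot\partial V\big)|u|^2\Big)dx=2\Im\bra{f,Mu}+2\Im z\,\bra{u,Mu}.
\]
Using Hardy's inequality in each $X^c$ we get, for $\rho\ge\rho_0$,
\[
\rho^{-1}\|\partial u\|_{L^2(|x|\le2\rho)}^2\le C(\gamma+\rho_0^{-1})Y+C_0(1+Y^{1/2}).
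\]
Next we pair the equation with $\beta(x/\rho)^2u$, where $\beta$ equals $1$ on the unit ball and is supported in $|x|\le2$. Since $\Re z\ge\frac12$, this gives the same bound for $\rho^{-1}\|u\|_{L^2(|x|\le\rho)}^2$. If $\rho_0$ is large and $\gamma_0$ is small, we conclude that $Y\le C_0$, which is \eqref{eq:LAP}.
\end{proof}

\end{document}
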